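\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\Lone}[1]{\|\hat{#1}\|_1}
\newcommand{\pdt}{$\oplus$-DT}
\newcommand{\ppdt}{$\oplus_p$-DT}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bias}{bias}

\title{A Short Proof that Boolean Functions with Small Spectral Norm\\ Have Small Parity Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shpilka, Tal and Volk proved that a Boolean function of $n$ variables with spectral norm $A$ has a parity decision tree of size $2^{A^2}n^{2A}$. We give a simpler proof. It rests on one inequality, valid for all real functions: a restriction that lowers the variance must also lower the total weight of the nonconstant Fourier terms. For $f:\Z_2^n\to\bits$ with $\Lone{f}\le A$ this gives the following.
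\begin{enumerate}
\item $f$ is constant on an affine subspace of co-dimension at most $A$.
\item The tree that always queries the parity most correlated with the current function has at most $2^{A^2}n^{A}$ leaves.
\item Over $\Z_p^n$ the same approach gives co-dimension $2A$ and size $p^{A^2}n^{O_p(A)}$.
\end{enumerate}
We also recover the depth bound and the learning algorithm of Shpilka, Tal and Volk for the Boolean cube.
\end{abstract}

\section{Introduction}

The spectral norm of a function $f$ on $\Z_2^n$ is $\Lone{f}=\sum_\gamma|\hat f(\gamma)|$. Boolean functions for which it is small can be learned from membership queries \cite{KM93}, and they are also highly structured. Green and Sanders \cite{GS08} wrote every Boolean function of spectral norm $A$ as a signed sum of indicators of subspaces, with the number of terms bounded in terms of $A$ alone. Sanders \cite{San18} lowered that number to $\exp(A^{3+o(1)})$.

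Shpilka, Tal and Volk \cite{STV17} found a computational description, in terms of parity decision trees (\pdt{}s). A \pdt{} with $m$ leaves computes a function of spectral norm at most $m$. Their main theorem is a partial converse: spectral norm $A$ implies a \pdt{} with at most $2^{A^2}n^{2A}$ leaves. The purpose of this paper is to simplify its proof.

\subsection{Our results}

Boolean functions take values in $\bits$, and logarithms are to base $2$. The four theorems below are numbered as their counterparts in \cite{STV17}.

\begin{theorem}\label{thm:local}
Every $f:\Z_2^n\to\bits$ with $\Lone{f}\le A$ is constant on some affine subspace of co-dimension at most $A$.
\end{theorem}

The next statement is the main theorem, with $n^A$ in place of $n^{2A}$.

\begin{theorem}\label{thm:PDT}
Every $f:\Z_2^n\to\bits$ with $\Lone{f}\le A$ has a \pdt{} of size at most $2^{A^2}n^{A}$.
\end{theorem}

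The other two results of \cite{STV17} for the cube then follow along the original lines.

\begin{theorem}\label{thm:sparse}
If $f:\Z_2^n\to\bits$ has $\Lone{f}\le A$ and at most $s$ nonzero Fourier coefficients, then it has a \pdt{} of depth at most $1+A\log s$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Given $A$, parameters $\epsilon,\delta\in(0,1/2]$ and query access to $f:\Z_2^n\to\bits$ with $\Lone{f}\le A$, one can find with probability at least $1-\delta$ a \pdt{} that errs on at most an $\epsilon$ fraction of the inputs, has depth $O(A^2+\log(1/\epsilon))$, and has size $2^{O(A^2)}\min\{\epsilon^{-2},(\log(1/\epsilon))^{2A}\}$. The running time is polynomial in $n$, $2^{A^2}$, $1/\epsilon$ and $\log(1/\delta)$.
\end{theorem}

Theorems~\ref{thm:p-local} and~\ref{thm:p-PDT} extend the first two results to $\Z_p^n$. The co-dimension there is $2A$, compared with $O(A^2)$ in \cite{STV17}.

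The theorems of \cite{STV17} are announced for the range $\{0,1\}$ and proved for the range $\bits$, a change that can roughly double $A$. Appendix~\ref{app:01} shows that our lemmas also give the bounds $A^2$ and $2^{A^2}n^{2A}$ exactly as announced, with $A$ the norm of the $\{0,1\}$-valued function.

\subsection{Comparison with \cite{STV17}}

The proof in \cite{STV17} folds the two largest Fourier coefficients onto each other. It expands $f^2=1$ into a convolution identity and sorts the terms by sign to obtain a decrease in the norm. It then bounds each of the two coefficients from below, classifies the functions of norm $1$, and solves two different recurrences, according to whether the largest coefficient is below $1/2$.

We keep the plan of shrinking the norm greedily, and the estimate $|uv|\le b\min\{|u|,|v|\}$ for $|u|,|v|\le b$. Both come from \cite{STV17,TWXZ13}, and when the constant coefficient is the largest our query is also theirs. The difference is that we set the constant coefficient aside and compare the weight of the others with the variance. This has three effects.
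\begin{itemize}
\item The decrease in the norm becomes a fact about real functions (Lemma~\ref{lem:variance}). The information carried by the convolution identity enters through the formula $\Var(f)=1-(\E f)^2$.
\item Only one coefficient is selected, the recursion stops exactly at the constants, and a single recurrence covers every value of the bias.
\item Variance is unaffected by the phases of the coefficients. Over $\Z_p^n$, one lemma therefore replaces the five auxiliary lemmas (4.2--4.6) of \cite{STV17} and their two appendices.
\end{itemize}

\subsection{Proof idea}

Let $a=|\E f|$. Among the absolute values of the other Fourier coefficients, let $b$ be the largest and $N$ the sum. Query a parity that attains $b$. Its coefficient is absorbed into the mean, so $N$ falls by at least $b$ on both branches. As $bN\ge1-a^2$, this is good progress when $f$ is balanced. On one branch the bias becomes $a+b$, so the variance falls by $b(2a+b)$. Each unit of weight lost accounts for at most $b$ units of variance, so on that branch $N$ falls by at least $2a+b$. This is good progress when $f$ is biased. The concavity of $x\mapsto x^a$ combines the two gains.

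\subsection{The work of Tsang et al.\ and later work}

Tsang, Wong, Xie and Zhang \cite{TWXZ13} discovered the folding argument independently. They proved Theorems~\ref{thm:local} and~\ref{thm:sparse} up to constant factors, by following the growth of the largest coefficient in one phase and the decay of the norm in a second. Our proof of Theorem~\ref{thm:local} merges these phases into one potential. The norm without its constant term, and its decrease on every coset of a subspace, appear in the work of Cheung, Hatami, Zhao and Zilberstein \cite{CHZZ24}.

Later papers bound the depth of \pdt{}s using the sparsity \cite{MS20} or the degree over $\Z_2$ \cite{Zha26}. We know of no earlier proof of the size bound other than the original one.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:2} treats the cube; the main theorem needs only the two lemmas of Section~\ref{sec:tools}. Section~\ref{sec:p} treats $\Z_p^n$, and Section~\ref{sec:open} concludes.

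\section{Notation and Basic Results}\label{sec:prelim}

\subsection{Parity decision trees}

At each internal node, a \pdt{} reads a parity $\langle\beta,x\rangle\in\Z_2$ of its input and moves to the corresponding child. At a leaf it outputs a constant. Its \emph{size} is the number of leaves. We identify an affine hyperplane with $\Z_2^{n-1}$ by an affine bijection. A parity in the new coordinates is a parity of $x$ plus a constant, so trees can be built recursively.

\subsection{Fourier transform}

For $f:\Z_2^n\to\R$ write $f=\sum_\gamma\hat f(\gamma)\chi_\gamma$, where $\chi_\gamma(x)=(-1)^{\langle\gamma,x\rangle}$. Then $\hat f(0)=\E f$, and we call the other coefficients \emph{nontrivial}. Put
\[
\bias(f)=|\E f|,\qquad b(f)=\max_{\gamma\ne0}|\hat f(\gamma)|,\qquad N(f)=\sum_{\gamma\ne0}|\hat f(\gamma)|\le\Lone{f}.
\]
By Parseval's identity, $\Var(f)=\sum_{\gamma\ne0}|\hat f(\gamma)|^2$. A nonconstant Boolean $f$ of bias $a$ satisfies
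\begin{equation}\label{eq:basic}
b(f)N(f)\ \ge\ \Var(f)=1-a^2\ \ge\ 1-a
\qquad\text{and}\qquad
N(f)\ \ge\ \max_x|f(x)-\E f|=1+a .
\end{equation}

Let $g$ be the restriction of $f$ to the hyperplane $\chi_\beta=\sigma$, where $\beta\ne0$ and $\sigma=\pm1$. On this hyperplane $\chi_{\gamma+\beta}=\sigma\chi_\gamma$. Hence $\E g=\E f+\sigma\hat f(\beta)$, and the nontrivial coefficients of $g$ are, up to sign,
\begin{equation}\label{eq:fold}
\hat f(\gamma)+\sigma\hat f(\gamma+\beta),\qquad\text{one for each pair }\{\gamma,\gamma+\beta\}\ne\{0,\beta\}.
\end{equation}
In particular $\Lone{g}\le\Lone{f}$.

\section{Boolean functions with small spectral norm}\label{sec:2}

\subsection{Basic tools}\label{sec:tools}

\begin{lemma}[Main Lemma over $\Z_2^n$]\label{lem:main}
Let $f:\Z_2^n\to\bits$ be nonconstant, with $a=\bias(f)$, $b=b(f)$ and $N=N(f)$. Choose $\beta\ne0$ with $|\hat f(\beta)|=b$. The restrictions of $f$ to the two hyperplanes $\chi_\beta=\pm1$ can be named $g$ and $h$ so that
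\[
\bias(g)=a+b,\qquad N(g)\le N-b-2a,\qquad N(h)\le N-b .
\]
\end{lemma}

We deduce it from a statement that does not involve Boolean functions.

\begin{lemma}\label{lem:variance}
Let $g$ be the restriction of $f:\Z_2^n\to\R$ to a hyperplane $\chi_\beta=\sigma$, and let $\ell=N(f)-N(g)$. Then
\[
\ell\ge|\hat f(\beta)|\qquad\text{and}\qquad \Var(f)-\Var(g)\le b(f)\cdot\ell .
\]
\end{lemma}

\begin{proof}
Write $b=b(f)$. The coefficient at $\beta$ contributes $|\hat f(\beta)|$ to $\ell$, and $\hat f(\beta)^2\le b|\hat f(\beta)|$ to the loss in variance. Each sum $u+v$ in \eqref{eq:fold} contributes $|u|+|v|-|u+v|\ge0$ to $\ell$, and $-2uv$ to the loss in variance. The latter is positive only when $u$ and $v$ have opposite signs, and then
\[
-2uv\le 2b\min\{|u|,|v|\}=b\,(|u|+|v|-|u+v|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The two restrictions have means $\E f\pm b$, so one of them, $g$, has bias $a+b$. Then $\Var(f)-\Var(g)=(a+b)^2-a^2=b(b+2a)$, where $b>0$. Apply the second inequality of Lemma~\ref{lem:variance} to $g$ and the first to $h$.
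\end{proof}

\subsection{Proofs of the theorems}

In the next two proofs, $a,b,N,\beta,g,h$ are as in Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
As long as $f$ is nonconstant, replace it by $g$. By \eqref{eq:basic},
\[
(1+a+b)\Bigl(\frac{N}{1+a}-1\Bigr)=N+\frac{bN}{1+a}-(1+a+b)\ \ge\ N-b-2a\ \ge\ N(g).
\]
So each step lowers the nonnegative quantity $N(f)/(1+\bias(f))$ by at least $1$. The number of steps is at most its initial value, which is at most $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PDT}]
If $f$ is constant, output its value. Otherwise query $\beta$ and recurse on $g$ and $h$. We show by induction on $n\ge1$ that this tree has at most $2^{N^2}n^N$ leaves. This is clear for constant $f$. For nonconstant $f$ we have $N\ge1$, which settles $n=1$.

Let $n\ge2$. By Lemma~\ref{lem:main} and \eqref{eq:basic}, both $N(g)^2$ and $N(h)^2$ are at most $N(N-b)\le N^2-(1-a)$. Also $0\le N(g)\le N-2a$ and $N(h)\le N$. By induction, the number of leaves is at most
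\[
2^{N^2-(1-a)}\,(n-1)^{N-2a}\,\bigl(1+(n-1)^{2a}\bigr).
\]
Since $x\mapsto x^a$ is concave,
\[
1+(n-1)^{2a}\le2^{1-a}\bigl(1+(n-1)^2\bigr)^a\le2^{1-a}n^{2a},
\]
and the product is at most $2^{N^2}n^N$.
\end{proof}

This completes the proof of the main theorem. The rest of the section derives the two applications, following \cite{STV17}.

\begin{remark}\label{rem:count}
The induction uses $n$ only as a bound on the depth, and it proves the following. Give each node of a binary tree a weight $M\ge0$. Suppose that at each internal node $M\ge1$, and there are $a,b\in[0,1]$ with $bM\ge1-a$ such that both children have weight at most $M-b$ and one has weight at most $M-2a$. If the depth is at most $d$, where $d\ge1$, and the root has weight $M_0$, then there are at most $2^{M_0^2}d^{M_0}$ leaves.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Query the at most $A$ parities that define the subspace of Theorem~\ref{thm:local}, and let $W$ be their span. On each branch, the coefficients in a coset of $W$ merge into one. On one branch $f$ is constant, so no coset other than $W$ contains exactly one nonzero coefficient. Hence on every branch the number of nonzero nontrivial coefficients is at most half of what it was. After $\lfloor\log s\rfloor$ such rounds at most one is left, and one more query determines $f$.
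\end{proof}

The last proof uses a standard algorithm.

\begin{lemma}[\cite{GL89,KM93}]\label{lem:KM}
Given $\eta,\delta>0$ and query access to $f:\Z_2^n\to\bits$, one can estimate all Fourier coefficients of $f$ to within $\eta$, with probability at least $1-\delta$, in time polynomial in $n$, $1/\eta$ and $\log(1/\delta)$. Only the nonzero estimates are listed.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\eta=\epsilon/(4A)$ and $K=\lceil10A^2+2\log(2/\epsilon)\rceil$. At each node, apply Lemma~\ref{lem:KM} to the current restriction with failure probability $\delta/2^{K+1}$. If the depth is $K$, or all nontrivial estimates have absolute value below $3\eta$, output the sign of the estimated mean. Otherwise query the $\beta\ne0$ whose estimate is largest in absolute value. There are fewer than $2^{K+1}$ nodes. This gives the running time, and with probability at least $1-\delta$ all estimates are accurate. Assume that they are.

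Let $a$ and $b$ refer to the current restriction, so that $a+bA\ge1$ by \eqref{eq:basic}. At an internal node, the absolute value $c$ of the queried coefficient satisfies $c\ge2\eta$ and $b\le c+2\eta\le2c$. By Lemma~\ref{lem:variance}, $N$ falls by at least $b/2$ at both children. At a child of bias $a+c$ the variance falls by at least $2ac\ge ab$, so $N$ falls by at least $a$. Mark one such child. Remark~\ref{rem:count} with $M=2N$ shows that the size is at most $\min\{2^K,2^{4A^2}K^{2A}\}$, which is within the stated bound.

At a marked child $N$ falls by at least $\max\{a,b/2\}\ge1/(3A)$, so a path contains at most $3A^2$ marked nodes. A uniform input enters the marked child with probability $1/2$ at every step. With $X$ the number of heads in $K$ fair coin tosses, the probability of reaching depth $K$ is therefore at most
\[
\Pr[X\le3A^2]\le3^{3A^2}\,\E\,3^{-X}=3^{3A^2}(2/3)^K\le2^{5A^2-K/2}\le\epsilon/2 .
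\]
At any earlier leaf $b\le4\eta$, so $a\ge1-\epsilon>\eta$. The output there is the majority value, and it is wrong on a fraction $(1-a)/2\le\epsilon/2$ of the inputs reaching the leaf.
\end{proof}

\section{Functions over $\Z_p^n$ with small spectral norm}\label{sec:p}

\subsection{Preliminaries}

Let $p$ be prime, $\omega=e^{2\pi i/p}$ and $\chi_\gamma(x)=\omega^{\langle\gamma,x\rangle}$. A \ppdt{} branches $p$ ways on the value of a linear form. The definitions of $\bias$, $b$ and $N$ are unchanged, and \eqref{eq:basic} still holds.

Given $\beta\ne0$, let $f_\lambda$ be the restriction of $f$ to $\langle\beta,x\rangle=\lambda$, and put $\ell_\lambda=N(f)-N(f_\lambda)$. Up to factors of modulus $1$, the nontrivial coefficients of $f_\lambda$ are the sums $\sum_{k=0}^{p-1}\omega^{\lambda k}\hat f(\gamma+k\beta)$, one for each coset $\gamma+\langle\beta\rangle\ne\langle\beta\rangle$.

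\subsection{Basic tools}

\begin{lemma}[Main Lemma over $\Z_p^n$]\label{lem:p-main}
Let $f:\Z_p^n\to\bits$ be nonconstant, with $a=\bias(f)$ and $b=b(f)$. Choose $\beta\ne0$ with $|\hat f(\beta)|=b$. Then:
\begin{enumerate}
\item $\ell_\lambda\ge b$ for every $\lambda$.
\item Some $\nu$ has $\bias(f_\nu)\ge a+b$ and $\ell_\nu\ge a$.
\item $\ell_\lambda\ge a/(2p^2)$ for at least $p-1$ values of $\lambda$.
\end{enumerate}
\end{lemma}

Again the work is done by a lemma on real functions.

\begin{lemma}\label{lem:p-variance}
For $f:\Z_p^n\to\R$, $\beta\ne0$ and $\lambda,\mu,\nu\in\Z_p$ with $\lambda\ne\mu$,
\[
\ell_\lambda\ge|\hat f(\beta)|,\qquad
\Var(f)-\Var(f_\lambda)\le2b(f)\,\ell_\lambda,\qquad
\ell_\nu\le p^2(\ell_\lambda+\ell_\mu).
\]
\end{lemma}

\begin{proof}
Write $b=b(f)$. We compare contributions coset by coset. The nonzero multiples of $\beta$ contribute the same amount $t\ge|\hat f(\beta)|$ to every $\ell_\lambda$, and at most $bt$ to the loss in variance.

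For another coset, write $\hat f(\gamma+k\beta)=c_ku_k$ with $c_k\ge0$ and $|u_k|=1$. Put $m=\sum_kc_k$, $q=\sum_kc_k^2$ and $r_\lambda=|\sum_kc_ku_k\omega^{\lambda k}|$. We may assume $m>0$. The coset contributes $m-r_\lambda\ge0$ to $\ell_\lambda$, which gives the first inequality. Since $q\le m^2$ and $q\le bm$, its contribution to the loss in variance is
\[
q-r_\lambda^2\le\frac{q}{m^2}\,(m^2-r_\lambda^2)\le2b\,(m-r_\lambda),
\]
which gives the second. For the third, expand
\[
m^2-r_\lambda^2=\sum_{j<k}c_jc_k\,d_{jk}(\lambda)^2,\qquad d_{jk}(\lambda)=\bigl|u_j/u_k-\omega^{\lambda(k-j)}\bigr|\le2 .
\]
Distinct $p$th roots of unity are at least $2\sin(\pi/p)\ge4/p$ apart, so $d_{jk}(\lambda)^2+d_{jk}(\mu)^2\ge8/p^2\ge2d_{jk}(\nu)^2/p^2$. Sum this with weights $c_jc_k$, and use $m(m-r)\le m^2-r^2\le2m(m-r)$ for $0\le r\le m$. The result is $m-r_\nu\le p^2\bigl((m-r_\lambda)+(m-r_\mu)\bigr)$.
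\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:p-main}]
Negating $f$ if necessary, assume $\E f=a$. Let $a_\lambda=\E f_\lambda$, and let $a_\nu$ be the largest of these means. Since $\sum_\lambda\omega^{-\lambda}=0$,
\[
b=\Bigl|\frac1p\sum_\lambda(a_\nu-a_\lambda)\,\omega^{-\lambda}\Bigr|\le a_\nu-a .
\]
Hence $\Var(f)-\Var(f_\nu)=a_\nu^2-a^2\ge2ab$. The three items now follow, in order, from the three inequalities of Lemma~\ref{lem:p-variance}.
\end{proof}

\subsection{Analogs of Theorems \ref{thm:local} and \ref{thm:PDT}}

\begin{theorem}\label{thm:p-local}
Every $f:\Z_p^n\to\bits$ with $\Lone{f}\le A$ is constant on some affine subspace of co-dimension at most $2A$.
\end{theorem}

\begin{proof}
Replace $f$ by $f_\nu$ until it is constant, and let $a_i,b_i$ be the parameters at step $i$. Item 2 of Lemma~\ref{lem:p-main} gives $\sum_ia_i\le A$ and $\sum_ib_i\le1$. By \eqref{eq:basic}, $a_i+Ab_i\ge1$ for each $i$, so there are at most $2A$ steps.
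\end{proof}

\begin{theorem}\label{thm:p-PDT}
Every $f:\Z_p^n\to\bits$ with $\Lone{f}\le A$ has a \ppdt{} of size at most $p^{A^2}n^{CA}$, where $C=2p^2\log p$.
\end{theorem}

\begin{proof}
Query $\beta$ and recurse. We prove the bound $p^{N^2}n^{CN}$, with $N=N(f)$, by induction on $n$. Constant $f$ and $n=1$ are handled as before. Otherwise put $t=\log p\ge1$. By Lemma~\ref{lem:p-main}, every child has $N(f_\lambda)^2\le N^2-(1-a)$, and $p-1$ of them have $0\le CN(f_\lambda)\le CN-ta$. So the size is at most
\[
p^{N^2-(1-a)}\,(n-1)^{CN-ta}\,\bigl(p-1+(n-1)^{ta}\bigr).
\]
By concavity the last factor is at most $p^{1-a}(p-1+(n-1)^t)^a$. This is at most $p^{1-a}n^{ta}$, because $n^t-(n-1)^t\ge2^t-1=p-1$.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

Comparing the variance with the spectral norm is enough to analyze the greedy parity decision tree over every prime field. The bound in Theorem~\ref{thm:local} is attained at $A=1$ by a parity and at $A=2$ by the majority of three bits. We do not know whether the co-dimension can be made $o(A)$ for large $A$. The argument also falls well short of the size bound polynomial in $n$ and $A$ that was suggested in \cite{STV17}.

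\appendix

\section{Functions with values in $\{0,1\}$}\label{app:01}

To absorb the change of range we sharpen the constants in Theorem~\ref{thm:PDT}. Before each query we move the largest coefficient to the origin, which amounts to making the query of \cite{STV17}.

\begin{proposition}\label{prop:sharp}
If $F:\Z_2^n\to\bits$ has $\Lone{F}=2D+1$, then $F$ has a \pdt{} of size at most $2\cdot2^{D^2}n^{3D/2}$.
\end{proposition}

\begin{proof}
Note that $D=D(F)\ge0$. It suffices to find a tree with at most $2^{D^2}n^{3D/2}$ leaves, on each of which $F$ agrees with some $\pm\chi_\gamma$. We use induction on $n$. If $F=\pm\chi_\gamma$, as always happens for $n=1$, one leaf suffices.

Otherwise multiply $F$ by a signed character so that $a=\hat F(0)$ is positive and largest in absolute value. This changes neither $D$ nor the task. Apply Lemma~\ref{lem:main}, with $N=2D+1-a$. The means of $g$ and $h$ are $a+b\le1$ and $a-b\ge0$, so
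\[
D(g)\le D-a\le D-b\qquad\text{and}\qquad D(h)\le D-b .
\]
Put $t=3a/2$. Then $a^2+b\le t$: use $b\le a$ if $a\le1/2$, and $b\le1-a$ otherwise. By \eqref{eq:basic},
\[
D^2-(D-b)^2=b(2D-b)\ge b(N-1)\ge1-a^2-b\ge1-t .
\]
Thus $D(g)^2$ and $D(h)^2$ are at most $D^2-\kappa$, where $\kappa=\max\{0,1-t\}$. We also have $1+(n-1)^t\le2^\kappa n^t$, by concavity if $t\le1$ and by superadditivity if $t\ge1$. Since $3D/2\ge t$, the number of leaves is at most
\[
2^{D^2-\kappa}(n-1)^{3D/2-t}\bigl(1+(n-1)^t\bigr)\le2^{D^2}n^{3D/2}.\qedhere
\]
\end{proof}

Now let $f:\Z_2^n\to\{0,1\}$ be nonconstant with $\Lone{f}=A$, so that $A\ge1$, and put $F=1-2f$. Then $D\le A$. For $n\ge4$, Proposition~\ref{prop:sharp} gives a \pdt{} for $f$ of size at most $2\cdot2^{A^2}n^{3A/2}\le2^{A^2}n^{2A}$. For $n\le3$, the complete tree has size $2^n\le2n^2\le2^{A^2}n^{2A}$.

Finally, $F$ has $N=2(A-\E f)$ and bias $a\ge1-2\E f$. Since $N\ge1+a$, the proof of Theorem~\ref{thm:local} makes $f$ constant on an affine subspace of co-dimension at most
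\[
\frac{N}{1+a}\le N-a\le2A-1\le A^2 .
\]

\end{document}
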